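\documentclass[a4paper,11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{booktabs}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{float}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\SC}{\mathrm{SC}}
\newcommand{\MC}{\mathrm{MC}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\med}{\operatorname{med}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\at}{{:}}
\newcommand{\LN}{{\normalfont\textsc{Local-Nets}}}
\newcommand{\PM}{{\normalfont\textsc{Packing-Median}}}

\title{\bf Truthful Facility Location: Three Facilities and Beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study strategyproof mechanisms for locating $k\ge3$ facilities. In the classic model, $n$ agents report private positions on the line, and each of them uses her nearest facility. Whether a deterministic strategyproof mechanism can have a bounded approximation ratio in this model has been open since 2010, with a negative answer known only for anonymous mechanisms. We settle the question: for every $k\ge3$ and $n\ge k+1$, no such mechanism exists. We then show that the obstacle is the exact budget of facilities. With at most $2k+11$ facilities, a deterministic strategyproof mechanism approximates the best $k$-facility solution within a factor of $2$ for the maximum cost and $n$ for the social cost, and $O(k)$ facilities give similar guarantees in every doubling metric space. Finally, we consider heterogeneous facilities with public positions and private approval preferences. If agents pay their total distance from the facilities they approve, we obtain a deterministic $7$-approximation on every connected graph for all $k$ and $n\ge k^3$. If they pay the distance from the nearest one, then three facilities on the line force a ratio of $\Omega(n^{1/3})$, even for randomized mechanisms.
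\end{abstract}

\section{Introduction}
\label{sec:intro}
A planner who builds public facilities has to learn from their future users where the facilities would be useful. If no payments can be made, the placement rule is her only means of obtaining honest answers. The rule is \emph{strategyproof} if a false report never benefits the agent who makes it, and its \emph{approximation ratio} is the largest factor by which the cost of its outcome can exceed the optimal cost. Since the work of \citet{PT13}, facility location has been the main testing ground for how well these two requirements can be reconciled; see the survey of \citet{survey}.

Much of what is known concerns one or two facilities. When agents have private positions on the line and use their nearest facility, the median is optimal for one facility. For two facilities, choosing the two extreme positions is $(n-2)$-approximate for the social cost and $2$-approximate for the maximum cost~\citep{PT13}. When positions are public and agents have private approval preferences over two \emph{heterogeneous} facilities, constant ratios are possible. This holds both if agents care about their nearest approved facility~\citep{LLYZ20} and if they care about all approved facilities, a case for which \citet{KV26} recently showed a tight bound of $4/3$ on the line graph and an upper bound of $2$ on all connected graphs.

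Each of these papers leaves open the same question: \emph{What can a strategyproof mechanism guarantee with three or more facilities?} For private positions, \citet{LSWZ10} asked whether a deterministic mechanism can have any bounded ratio at all. \citet{FT14} ruled out \emph{anonymous} mechanisms, which ignore the identities of the agents, and the impossibility is still stated in this form in recent work~\citep{AMS26,Jia26}. Anonymity is a real restriction here. Giving priority to some agents is a standard way of achieving a bounded ratio, and already for one facility on a cycle it is the only deterministic way~\citep{SV02}. In this paper, we answer the question of \citeauthor{LSWZ10} in full, show how the impossibility can be escaped, and address both heterogeneous models. Table~\ref{tab:results} lists the results.

\subsection{Our Contribution}

\begin{table}[t]
\centering
\small
\begin{tabular}{llllc}
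\toprule
Private data & Cost & Space & Facilities & Social cost ratio \\
\midrule
Positions & Nearest & Line & $k$ & $\infty$ (Thm.~\ref{thm:main}) \\
Positions & Nearest & Line & $2k+11$ & $\le n$ (Thm.~\ref{thm:extra}) \\
Positions & Nearest & Doubling metrics & $O(k)$ & $\le 4n$ (Thm.~\ref{thm:extra}) \\
Approvals & Total & Connected graphs & $k$ & $\le 7$ if $n\ge k^3$ (Thm.~\ref{thm:total}) \\
Approvals & Nearest & Line & $k$ & $\Omega(n^{1/3})$ (Thm.~\ref{thm:nearest}) \\
\bottomrule
\end{tabular}
\caption{Our bounds for deterministic strategyproof mechanisms and $k\ge3$, always measured against the best solution with $k$ facilities. In the second and third rows, the ratios for the maximum cost are at most $2$ and $8$. The last row also holds for randomized mechanisms.}
\label{tab:results}
\end{table}

Our first main result (Section~\ref{sec:line}) is that, for $k\ge3$ facilities and $n\ge k+1$ agents with private positions on the line, every deterministic strategyproof mechanism has infinite approximation ratio. No anonymity, continuity or invariance is assumed. Since bounded ratios are achievable when $k\le2$ or $n\le k$, this determines all pairs $(k,n)$ for which they exist. The proof reduces the problem to four agents and follows how a mechanism shares one facility between two agents that are very close. Without anonymity, the sharing rule may depend on who the two agents are, on their order, and on the positions of everyone else. We relate these rules through a transfer argument: a facility placed at an unoccupied point could be claimed by any of the agents. This forces the four agents to split into two fixed pairs that determine who has priority over whom, and one more transfer shows that no such pairing is consistent.

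Our second main result (Section~\ref{sec:extra}) is that a larger budget restores the guarantees known for two facilities. The \LN{} mechanism offers the points of a hierarchy of grids, and opens the offered point closest to each agent. Whether a point is offered depends only on the agents that are far from it, and any agent who could influence this decision is already offered something better. On the line, the mechanism opens at most $2k+11$ facilities, and its ratio against the best $k$ facilities is at most $2$ for the maximum cost and $n$ for the social cost. It extends to all doubling metric spaces, including Euclidean spaces of fixed dimension and the three-ray star, on which exactly two facilities already admit no bounded ratio~\citep{FT14}.

Finally, in Section~\ref{sec:hetero} we give two shorter arguments for heterogeneous facilities. For the model of \citet{KV26}, we show that their approach of reserving a set of nodes for each facility extends to every $k$, with a ratio of at most $4+3k(k-1)^2/(n-k)$ when $n>k$. For the model of \citet{LLYZ20}, who asked whether their constant ratio extends to three facilities, we show that it does not, even with randomization.

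\subsection{Related Work}
For one facility, \citet{Moulin80} characterized strategyproof rules on the line as generalized medians, and \citet{SV02} studied networks. For two facilities on the line, \citet{LSWZ10} proved a linear lower bound for deterministic mechanisms, which \citet{FT14} improved to the tight bound of $n-2$ through a characterization. The latter paper is the closest to ours, and we build on several of its ideas. Option sets and their holes are standard tools that appear in both papers. The reduction of two nearby agents to a median rule with a threshold, the elimination of intermediate thresholds for two facilities, and the notion of a partial dictator are due to \citet{FT14}. Our Lemmas~\ref{lem:pivot}, \ref{lem:far} and~\ref{lem:middle} are counterparts of these results, which we prove directly in the form needed for three facilities. The comparison of these local structures across different agents (Section~\ref{sec:line:end}) is what replaces anonymity.

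Other ways around the deterministic lower bounds have been explored. With randomization, \citet{LSWZ10} achieved a ratio of $4$ for two facilities, recently improved in Euclidean spaces by \citet{MP26}. For every $k$, \citet{FT16} gave a randomized mechanism on the line with ratios $2$ for the maximum cost and $n$ for the social cost. \citet{AMS26} obtained a constant social cost ratio for three facilities; see also \citet{Jia26}. \citet{FT13} studied mechanisms that can force agents to use particular facilities. They also gave a deterministic mechanism, based on a hierarchical partition of the line, for the variant in which facilities have an opening cost instead of a budget. Resource augmentation was used by \citet{CFFHT16} for truthful assignment to capacitated facilities at fixed locations. The nested nets in our mechanism are a standard tool for doubling metrics~\citep{KL04}.

The discrete heterogeneous model with total-distance costs originates with \citet{SV16}, and its two-facility bounds were improved by \citet{KVZ23} and \citet{KV26}. The nearest-facility variant was introduced by \citet{YWL16}. For this variant, \citet{LLYZ20} designed a $2.75$-approximate mechanism for two facilities and observed that its natural extension to three facilities is manipulable.

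\section{Model and Preliminaries}
\label{sec:model}
There are $n$ agents at positions $\bx=(x_1,\ldots,x_n)$ in a metric space $(X,d)$. We write $\bx_{-i}$ for the profile without agent $i$, $d(y,Z)$ for the distance of a point $y$ from a set $Z$, and $B(y,r)$ for the closed ball of radius $r$ around $y$.

In Sections~\ref{sec:line} and~\ref{sec:extra}, the positions are private and may coincide. A deterministic mechanism $M$ maps each profile to a non-empty finite set $M(\bx)\subseteq X$ of facilities. It is a \emph{$k$-facility mechanism} if $|M(\bx)|\le k$ for all $\bx$. The cost of agent $i$ is $d(x_i,M(\bx))$, and $M$ is \emph{strategyproof} if
\[
d(x_i,M(\bx))\le d(x_i,M(y,\bx_{-i}))\qquad\text{for all $\bx$, $i$ and $y\in X$.}
\]
The \emph{social cost} and the \emph{maximum cost} of a set $Z$ are $\SC(Z)=\sum_i d(x_i,Z)$ and $\MC(Z)=\max_i d(x_i,Z)$. The approximation ratio of $M$ for the social cost is at most $\rho$ if $\SC(M(\bx))\le\rho\cdot\SC(Z)$ for every profile $\bx$ and every set $Z$ of at most $k$ points; the definition for the maximum cost is analogous. The benchmark has $k$ facilities even if $M$ opens more. Since $\MC\le\SC\le n\cdot\MC$, one of the two ratios is finite if and only if the other is.

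In Section~\ref{sec:hetero}, the positions are public and there are $k$ different facilities $F_1,\ldots,F_k$. Each agent $i$ privately approves a non-empty set $A_i\subseteq\{1,\ldots,k\}$. An outcome $\bz=(z_1,\ldots,z_k)$ places $F_j$ at $z_j$. The cost of agent $i$ is $\sum_{j\in A_i}d(x_i,z_j)$ in the \emph{total-distance model} and $\min_{j\in A_i}d(x_i,z_j)$ in the \emph{nearest-facility model}. The social cost is again the sum of the individual costs, $\OPT$ denotes its minimum, and strategyproofness refers to misreports of $A_i$. For randomized mechanisms, all costs are taken in expectation.

We will use the following well-known observation, which holds in all of these models.

\begin{lemma}[\citealp{LSWZ10}]
\label{lem:group}
Under a strategyproof mechanism, agents with the same position and preferences cannot decrease their common cost by misreporting together.
\end{lemma}

\begin{proof}
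Change their reports one at a time. Each step is a deviation by an agent who was reporting truthfully, so it does not decrease the common cost.
\end{proof}

\section{The Line: No Bounded Ratio for Three Facilities}
\label{sec:line}
In this section, $X=\R$ and we prove the following result.

\begin{theorem}
\label{thm:main}
For every $k\ge3$ and $n\ge k+1$, no deterministic strategyproof $k$-facility mechanism on the line has a finite approximation ratio.
\end{theorem}

\noindent
We argue by contradiction. After reducing to four agents (Section~\ref{sec:line:four}), we describe how the mechanism treats two nearby agents (Section~\ref{sec:line:pairs}), and then three agents on the same side of the fourth (Section~\ref{sec:line:triples}). The contradiction comes from comparing different choices of the fourth agent (Section~\ref{sec:line:end}).

\subsection{Instances with Four Agents}
\label{sec:line:four}
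For $\bx\in\R^4$, let $\delta(\bx)=\min_{i\ne j}|x_i-x_j|$.

\begin{lemma}
\label{lem:reduction}
If Theorem~\ref{thm:main} fails, then there are $\rho\ge1$ and a strategyproof $3$-facility mechanism $M$ for four agents such that
\begin{equation}
\label{eq:approx}
d(x_i,M(\bx))\le\rho\,\delta(\bx)\qquad\text{for all $\bx\in\R^4$ and all $i$.}
\end{equation}
\end{lemma}

\begin{proof}
Let $M'$ be a strategyproof $k$-facility mechanism for $n$ agents with social cost ratio at most $\rho$, where $\rho\ge1$. For $\bx\in\R^4$ and a positive integer $H$, let $\bx^H$ be the profile with agents $1,\ldots,4$ at $\bx$, one agent at each of $H,2H,\ldots,(k-3)H$, and the other $n-k-1$ agents at $x_4$. A closest pair of $\bx$ contains an agent other than $4$. Opening facilities at the positions of everyone else shows that the optimal social cost of $\bx^H$ is at most $\delta(\bx)$.

For $i\le4$, let $z_i^H(\bx)$ be a facility of $M'(\bx^H)$ nearest to $x_i$. Then:
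\begin{enumerate}[label=(\roman*)]
\item $|x_i-z_i^H(\bx)|\le\rho\,\delta(\bx)$.
\item $|x_i-z_i^H(\bx)|\le|x_i-z_j^H(y,\bx_{-i})|$ for all $i$, $j$ and $y$. This is strategyproofness, together with Lemma~\ref{lem:group} when $i=4$.
\item For fixed $\bx$ and all large $H$, two of the four points $z_i^H(\bx)$ coincide. Indeed, each of the $k-3$ remote agents has a facility within distance $\rho\,\delta(\bx)$, which leaves at most three facilities near $\bx$.
\end{enumerate}
By (i), the functions $z^H$ lie in a product of compact intervals, indexed by $\bx$ and $i$. By Tychonoff's theorem, the sequence $(z^H)$ has a cluster point $z$. Each instance of (i)--(iii) is a closed condition that holds for all large $H$, and thus holds for $z$. Hence, $M(\bx)=\{z_1(\bx),\ldots,z_4(\bx)\}$ has the required properties.
\end{proof}

For the rest of the section, fix such $M$ and $\rho$. Reflecting the line gives another mechanism with the same properties, so the mirror image of every statement below also holds.

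An agent is \emph{served} if there is a facility exactly at her position. Given $\bx_{-i}$, the \emph{option set} of agent $i$ is $O_i=\bigcup_{y\in\R}M(y,\bx_{-i})$. A \emph{hole} of $i$ is a connected component of $\R\setminus O_i$.

\begin{lemma}
\label{lem:options}
Fix an agent $i$ and the positions $\bx_{-i}$.
\begin{enumerate}[label=(\alph*)]
\item The set $O_i$ is closed. If $i$ is at $y$, then her nearest facility is a point of $O_i$ nearest to $y$. In particular, she is served if and only if $y\in O_i$.
\item The set $O_i$ contains the positions of the other three agents.
\item Every hole of $i$ has length at most $2\rho\,|x_j-x_l|$, for any two other agents $j\ne l$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $M(y,\bx_{-i})\subseteq O_i$, and strategyproofness gives $d(y,M(y,\bx_{-i}))=d(y,O_i)$. If this distance is zero, then $y\in M(y,\bx_{-i})$, so $O_i$ is closed. This proves (a). By \eqref{eq:approx}, $d(y,O_i)\le\rho\,\delta(y,\bx_{-i})$. This bound is zero when $y$ is the position of another agent, and is at most $\rho\,|x_j-x_l|$ for every $y$, which proves (b) and (c).
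\end{proof}

\subsection{Two Nearby Agents}
\label{sec:line:pairs}
Fix an ordered pair $(i,j)$ of agents, and place the other two agents at distinct positions $p$ and $q$. The three components of $\R\setminus\{p,q\}$ are called \emph{regions}. Two points $u<v$ of the same region form a \emph{tight pair} if $2\rho(v-u)$ is smaller than both $|p-q|$ and the distance between $[u,v]$ and $\{p,q\}$. Any two distinct points close enough to a given point of a region form a tight pair.

Suppose that $i$ is at $u$ and $j$ is at $v$, where $(u,v)$ is tight. By \eqref{eq:approx}, every agent has a facility within distance $\rho(v-u)$. The agents at $p$ and $q$ therefore use two different facilities, neither of which is that close to $u$ or $v$. So $i$ and $j$ have the same, unique, nearest facility, which we denote by $y(u,v)$. By Lemma~\ref{lem:options}(b), both have cost at most $v-u$, and thus $y(u,v)\in[u,v]$.

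\begin{lemma}
\label{lem:pivot}
For every region $J=(\alpha,\beta)$, there is a unique $\varphi\in[\alpha,\beta]$, possibly infinite, such that $y(u,v)=\med(u,v,\varphi)$ for all tight pairs in $J$.
\end{lemma}

\begin{proof}
We first prove the formula inside one tight pair $(u_0,v_0)$. Let $u_0\le u<v\le v_0$; all such pairs are tight. Write $y=y(u,v)$. We claim that
\begin{equation}
\label{eq:outward}
y>u\ \Longrightarrow\ y(u_0,v)=y,
\qquad\text{and}\qquad
y<v\ \Longrightarrow\ y(u,v_0)=y.
\end{equation}
Suppose that $y>u$. With $j$ at $v$, the point $u$ lies in a hole $(e,y)$ of $i$. If $e\ge u_0$, then for $u'$ slightly larger than $e$ we would get $y(u',v)=e<u'$, which is impossible. So $O_i\cap[u_0,y)=\varnothing$. Since $y(u_0,v)$ is at least $u_0$ and is a point of $O_i$ nearest to $u_0$, it equals $y$. The second implication is symmetric.

Now let $\varphi_0=y(u_0,v_0)$. If $u<y<v$, then two applications of \eqref{eq:outward} give $\varphi_0=y$. If $y=u$, then $y(u,v_0)=u$, so $u$ is an option of $i$ when $j$ is at $v_0$, and hence $\varphi_0\le u$. Symmetrically, if $y=v$, then $\varphi_0\ge v$. In every case,
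\begin{equation}
\label{eq:local}
y(u,v)=\med\bigl(u,v,y(u_0,v_0)\bigr).
\end{equation}

To pass to the whole region, call $t\in J$ an \emph{R-point} if $y(u,v)=v$ for all $u<v$ close enough to $t$, and an \emph{L-point} if $y(u,v)=u$ for all such pairs. These two sets are open and disjoint. By \eqref{eq:local}, if $t$ is not an R-point, then the points slightly to its right are L-points; and if $t$ is not an L-point, then the points slightly to its left are R-points.

It follows that if $t$ is not an R-point, then \emph{all} points of $J$ to its right are L-points. Otherwise, the infimum $t'$ of the exceptions would satisfy $t'>t$ and would not be an L-point, so the points slightly to its left would be both R-points and L-points. Hence, there is $\varphi\in[\alpha,\beta]$ such that all points of $(\alpha,\varphi)$ are R-points and all points of $(\varphi,\beta)$ are L-points.

Finally, take any tight pair $(u,v)$ and let $y=y(u,v)$. By \eqref{eq:local}, the points between $u$ and $y$ are R-points, and those between $y$ and $v$ are L-points. So $y>u$ implies $\varphi\ge y$, and $y<v$ implies $\varphi\le y$. This gives $y=\med(u,v,\varphi)$. Two different values of $\varphi$ would disagree on a tight pair between them, which proves uniqueness.
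\end{proof}

We call $\varphi$ the \emph{pivot} of $(i,j)$ in $J$, and say that it is \emph{interior} if $\varphi\in J$. The pivot depends on the order of the pair and on the positions of the other two agents. The next lemma is our tool for relating different pivots.

\begin{lemma}[Transfer]
\label{lem:transfer}
Place the three agents other than $i$ at distinct positions, and let $e$ be an endpoint of a hole of $i$ that is not one of these positions. Choose any agent $j\ne i$, and keep the remaining two agents in place. In the region that contains $e$:
\begin{itemize}
\item if $e$ is the right endpoint of the hole, then the pivot of $(i,j)$ is at least $e$;
\item if $e$ is the left endpoint of the hole, then the pivot of $(j,i)$ is at most $e$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $e$ be the right endpoint, and put $i$ at a point $u$ slightly to its left. By Lemma~\ref{lem:options}(a), there is a facility at $e$. So $e$ is an option of $j$, who is therefore served if she moves to $e$. When $u$ is close enough to $e$, the pair $(u,e)$ is tight. Thus $y(u,e)=e$, and the pivot is at least $e$. The other case is symmetric.
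\end{proof}

As a first consequence, pivots also give information about pairs that are not tight.

\begin{lemma}
\label{lem:served}
Let $i$ and $j$ be at points $u<v$ of the same region, and let $\varphi$ be the pivot of $(i,j)$ there. If $\varphi\le u$, then $i$ is served. If $\varphi\ge v$, then $j$ is served.
\end{lemma}

\begin{proof}
Suppose that $\varphi\le u$. By Lemma~\ref{lem:pivot}, all points slightly to the left of $v$ are options of $i$. If $u$ were in a hole, its right endpoint $e$ would satisfy $u<e<v$, and Lemma~\ref{lem:transfer} would give $\varphi\ge e>u$. The other case is symmetric.
\end{proof}

\subsection{Three Agents on the Same Side}
\label{sec:line:triples}
We now keep one agent $o$ at a position $p$, and let $a,b,c$ be the other agents, in any order. When $a$ is at $s\ne p$, we write
\[
\varphi[a\at s,\,bc]\qquad\text{and}\qquad\varphi[bc,\,a\at s]
\]
for the pivot of $(b,c)$ in the region immediately to the right of $s$ and immediately to the left of $s$, respectively. Thus, the brackets list the three agents from left to right. We add the superscript $o\at p$ when the fixed agent is not clear from context.

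\begin{lemma}
\label{lem:interior}
Suppose that, for some position of $a$, the pair $(b,c)$ has an interior pivot $\varphi$ in some region. Then $\varphi[b\at u,\,ac]\le\varphi$ for all $u<\varphi$ close enough to $\varphi$.
\end{lemma}

\begin{proof}
Put $b$ and $c$ at a tight pair $u<\varphi<v$. There is a facility at $\varphi$, so $a$ is served if she moves to $\varphi$. Keep $u$ fixed, and take $v$ so close to $\varphi$ that $(\varphi,v)$ is a tight pair for $(a,c)$ when $b$ is at $u$. Since $a$ is served, the pivot of $(a,c)$ is at most $\varphi$.
\end{proof}

Next, we show that an interior pivot cannot be much closer to $a$ than to $o$.

\begin{lemma}
\label{lem:far}
If $\varphi=\varphi[a\at s,\,bc]$ or $\varphi=\varphi[bc,\,a\at s]$ is interior, then $|\varphi-p|<10\rho^2|\varphi-s|$.
\end{lemma}

\begin{proof}
By reflection, it suffices to consider $\varphi=\varphi[a\at s,\,bc]$, with $p$ on either side. Let $\sigma=\varphi-s>0$, and suppose that $|\varphi-p|\ge10\rho^2\sigma$. We will only place $a,b,c$ in the interval $I=(\varphi-8\rho^2\sigma,\varphi+8\rho^2\sigma)$, which does not contain $p$. We first show that
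\begin{equation}
\label{eq:ba}
\varphi[ba,\,c\at w]\ge\varphi\qquad\text{for all $w\in I$ with $w>\varphi$.}
\end{equation}
Put $c$ at $w$, $a$ at $\varphi$, and $b$ at a point $u$ slightly to the left of $\varphi$. By Lemmas~\ref{lem:interior} and~\ref{lem:served}, agent $a$ is served. For $u$ close enough to $\varphi$, the pair $(u,\varphi)$ is tight for $(b,a)$, and \eqref{eq:ba} follows.

Now put $a$ back at $s$, and put $b$ and $c$ at a tight pair $u<\varphi<v$ with $\varphi-u<u-s$. Their common facility is $\varphi$, so $v$ lies in a hole $(\varphi,e)$ of $c$. By Lemma~\ref{lem:options}(c), $e-\varphi\le2\rho(u-s)<2\rho\sigma$, and thus $e\in I$. Move $c$ to a point $w$ with $(\varphi+e)/2<w<e$. We can locate all three facilities of the resulting profile:
\begin{itemize}
\item There is a facility at $e$, which is the unique option of $c$ nearest to $w$.
\item By Lemma~\ref{lem:served}, $\varphi$ is an option of $b$. So there is a facility within distance $\varphi-u$ of $u$, and it lies in $(s,\varphi]$.
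\item By \eqref{eq:approx}, there is a facility within distance $\rho\sigma$ of $p$, and it lies outside $I$.
\end{itemize}
These facilities are distinct, and none of them is at $s$. Hence, $s$ lies in a hole of $a$, whose length is at most
\[
2\rho(w-u)<2\rho(2\rho+1)\sigma\le6\rho^2\sigma.
\]
The left endpoint $e'<s$ of this hole belongs to $I$ and is unoccupied. Lemma~\ref{lem:transfer}, with $j=b$, gives $\varphi[ba,\,c\at w]\le e'<\varphi$. This contradicts \eqref{eq:ba}.
\end{proof}

We say that the ordering $(a,b,c)$ is \emph{central} for $o\at p$ if $b$ is served in every profile with $x_o=p<x_a<x_b<x_c$. A single pivot suffices to test this property.

\begin{lemma}
\label{lem:central}
For any $s>p$ and $t>p$, each of the following two conditions is equivalent to $(a,b,c)$ being central for $o\at p$:
\[
(\mathrm{L}_s)\quad\varphi[a\at s,\,bc]=s,
\qquad\qquad
(\mathrm{R}_t)\quad\varphi[ab,\,c\at t]=t.
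\]
\end{lemma}

\begin{proof}
We first show that $(\mathrm{L}_s)$ and $(\mathrm{R}_t)$ are equivalent whenever $0<t-s\le(s-p)/(10\rho^2)$. For such $s$ and $t$, Lemma~\ref{lem:far} shows that neither of the two pivots lies in $(s,t)$. Put $a$ at $s$ and $c$ at $t$. If either condition holds, then, by Lemma~\ref{lem:served}, $b$ is served at every point of $(s,t)$. Placing $b$ close to $c$ gives $\varphi[a\at s,\,bc]<t$, and placing her close to $a$ gives $\varphi[ab,\,c\at t]>s$. So both conditions hold.

Consequently, the truth value of $(\mathrm{L}_s)$ is locally constant in $s$, and hence constant on $(p,\infty)$, and every $(\mathrm{R}_t)$ has this same value. If the value is true, then the ordering is central by Lemma~\ref{lem:served}. Conversely, if the ordering is central, then $b$ is served in every tight pair of $(b,c)$ to the right of $s$, which gives $(\mathrm{L}_s)$.
\end{proof}

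\begin{lemma}
\label{lem:middle}
All orderings that are central for $o\at p$ have the same middle agent.
\end{lemma}

\begin{proof}
Let $(a,b,c)$ be central. We use Lemma~\ref{lem:central} to exclude the four orderings whose middle agent is not $b$.

First, put $a$ at $s$ and $b$ at $t$, where $p<s<t$. Since $\varphi[a\at s,\,bc]=s$, agent $c$ is not served at the points slightly to the right of $t$. So she has a hole $(t,e)$, and $e$ is unoccupied. Lemma~\ref{lem:transfer}, with $j=a$ and with $j=b$, gives
\[
\varphi[b\at t,\,ca]\ge e>t\qquad\text{and}\qquad\varphi[a\at s,\,cb]\ge e>s.
\]
Hence, $(b,c,a)$ and $(a,c,b)$ are not central.

Second, put $b$ at $s$ and $c$ at $t$, where $0<2\rho(t-s)<s-p$. Since $\varphi[ab,\,c\at t]=t$, agent $a$ has a hole $(e,s)$. By Lemma~\ref{lem:options}(c), $e>p$. Lemma~\ref{lem:transfer}, with $j=c$ and with $j=b$, gives
\[
\varphi[ca,\,b\at s]\le e<s\qquad\text{and}\qquad\varphi[ba,\,c\at t]\le e<t.
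\]
Hence, $(c,a,b)$ and $(b,a,c)$ are not central.
\end{proof}

\subsection{Completing the Proof}
\label{sec:line:end}
The last lemma shows that central orderings exist, and links the central orderings for two different fixed agents.

\begin{lemma}
\label{lem:dichotomy}
Let $o$ and $a$ be two agents, and let $p<s$. The other two agents can be named $b$ and $c$ so that one of the following holds:
\begin{enumerate}[label=(\Alph*)]
\item $(a,b,c)$ is central for $o\at p$;
\item $(b,a,c)$ is central for $o\at p$, and $(b,o,c)$ is central for $a\at s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $o$ at $p$ and $a$ at $s$. We claim that one of $\varphi[a\at s,\,bc]$ and $\varphi[a\at s,\,cb]$ is finite. Suppose that the first is $+\infty$, and put $c$ at $t>s+2\rho(s-p)$. Then $b$ has a hole $(e,t)$, and $e>s$ by Lemma~\ref{lem:options}(c). Lemma~\ref{lem:transfer} gives $\varphi[a\at s,\,cb]\le e$, as claimed.

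Name the agents so that $\varphi=\varphi[a\at s,\,bc]$ is finite. If $\varphi=s$, then (A) holds by Lemma~\ref{lem:central}. Otherwise, $\varphi$ is interior, and Lemma~\ref{lem:interior} gives $\varphi^{o\at p}[b\at u,\,ac]\in[u,\varphi]$ for all $u<\varphi$ close to $\varphi$. When $u$ is close enough, Lemma~\ref{lem:far} shows that this pivot is not interior, so it equals $u$. By Lemma~\ref{lem:central}, $(b,a,c)$ is central for $o\at p$.

The hypothesis of Lemma~\ref{lem:interior} is symmetric in $o$ and $a$, and $\varphi$ lies to the right of both. We may therefore repeat the argument with $a$ as the fixed agent. This shows that $(b,o,c)$ is central for $a\at s$, so (B) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:middle} and~\ref{lem:dichotomy}, for every agent $o$ and position $p$ there is a unique agent $\mu(o,p)\ne o$ who is in the middle of a central ordering for $o\at p$.

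\medskip\noindent
{\bf The agents split into two pairs.}
Let $a=\mu(o,p)$ and $s>p$. Alternative (A) of Lemma~\ref{lem:dichotomy} has a middle agent other than $a$, so (B) holds, and $\mu(a,s)=o$. Applying the same reasoning to $a$ and $s$ gives $\mu(o,p')=a$ for every $p'>s$. As $p$ and $s>p$ were arbitrary, $\mu(o,p)$ does not depend on $p$, and we write $\mu(o)$. Moreover, $\mu(\mu(o))=o$. We can thus number the agents so that
\[
\mu(1)=2,\qquad\mu(2)=1,\qquad\mu(3)=4,\qquad\mu(4)=3.
\]
Apply Lemma~\ref{lem:dichotomy} with $(o,a)=(1,3)$ and $p=0$, and then with $(o,a)=(3,1)$ and $p=1$. In both cases (B) is impossible, since $\mu(o)\ne a$. Therefore,
\begin{equation}
\label{eq:two}
(3,2,4)\text{ is central for }1\at0,
\qquad\text{and}\qquad
(1,4,2)\text{ is central for }3\at1.
\end{equation}

\medskip\noindent
{\bf The two pairs are incompatible.}
Set $x_1=0$, $x_3=1$ and $x_2=t$, where $t>1+2\rho$, and consider the options of agent $4$. By the first part of \eqref{eq:two} and Lemma~\ref{lem:central}, the pivot of the pair $(2,4)$ in the region $(1,\infty)$ is $1$. So agent $4$ has a hole $(t,e)$. By Lemma~\ref{lem:transfer} with $j=2$, the pivot of the pair $(4,2)$ in this region is at least $e>t$. Hence, agent $4$ is not served slightly to the left of $t$ either, and she has a second hole $(e',t)$. By Lemma~\ref{lem:options}(c), $e'\ge t-2\rho>1$, so $e'$ is unoccupied.

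Now apply Lemma~\ref{lem:transfer} to $e'$ with $j=1$, keeping agents $3$ and $2$ in place. The pivot of the pair $(1,4)$ in the region between agents $3$ and $2$ is then at most $e'<t$. However, by the second part of \eqref{eq:two} and Lemma~\ref{lem:central}, this pivot equals $t$. This contradiction proves the theorem.
\end{proof}

\section{Extra Facilities: The Line and Doubling Metrics}
\label{sec:extra}
We now allow the mechanism to open more than $k$ facilities. A metric space has \emph{doubling constant} $\lambda$ if every ball can be covered by $\lambda$ balls of half its radius.

\begin{theorem}
\label{thm:extra}
For all $k$ and $n$, there are deterministic, anonymous and strategyproof mechanisms with the following guarantees against the best solution with $k$ facilities.
\begin{itemize}
\item On the line, at most $2k+11$ facilities are opened, and the ratio is at most $2$ for the maximum cost and at most $n$ for the social cost.
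\item In a space with doubling constant $\lambda$, at most $\lambda^6k$ facilities are opened, and the ratio is at most $8$ for the maximum cost and at most $4n$ for the social cost.
\end{itemize}
\end{theorem}

\subsection{The \textsc{Local-Nets} Mechanism}
A \emph{scale} is a number $s=2^\ell$ with $\ell\in\mathbb{Z}$. A set is \emph{$s$-separated} if its points are pairwise at distance at least $s$. In a doubling space, every bounded $s$-separated set is finite. Independently of the reports, we fix an $s$-separated set $G_s$ for every scale $s$, such that $G_{2s}\subseteq G_s$ and every point of $X$ is within distance $\kappa s$ of a point of $G_s$.

On the line, we take $G_s=s\mathbb{Z}$ and $\kappa=1/2$. In general, let $G_1$ be a maximal $1$-separated set. For $s\le1$, let $G_{s/2}$ be a maximal $(s/2)$-separated superset of $G_s$, and for $s\ge1$, let $G_{2s}$ be a maximal $2s$-separated subset of $G_s$. By maximality and a geometric sum, $\kappa=2$ works. In both cases, we set $C=6\kappa$.

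A pair $(g,s)$ with $g\in G_s$ is \emph{eligible} for a profile if the agents outside $B(g,Cs)$ can be partitioned into at most $k-1$ groups, each of diameter less than $s$. An eligible pair remains eligible when an agent is deleted. The mechanism offers all points that belong to eligible pairs, and each agent receives the nearest one. See Algorithm~\ref{alg:nets}.

\begin{algorithm}[H]
\caption{\LN{}}
\label{alg:nets}
\begin{algorithmic}[1]
\Require Reported positions $\bx$
\Ensure A set of facilities
\If{$\bx$ has at most $k$ distinct positions}
    \State \Return $\{x_1,\ldots,x_n\}$
\EndIf
\State $E(\bx)\gets\{g:(g,s)\text{ is eligible for $\bx$ for some scale $s$}\}$
\For{each agent $i$}
    \State $z_i\gets$ a point of $E(\bx)$ nearest to $x_i$, breaking ties by a fixed order of the points
\EndFor
\State \Return $\{z_1,\ldots,z_n\}$
\end{algorithmic}
\end{algorithm}

The mechanism is clearly anonymous. We first check that it is well-defined and bound its cost.

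\begin{lemma}
\label{lem:nets-ratio}
If $\bx$ has more than $k$ distinct positions, then there is a smallest scale among its eligible pairs. Moreover, the ratio of \LN{} is at most $4\kappa$ for the maximum cost and at most $2\kappa n$ for the social cost.
\end{lemma}

\begin{proof}
With at most $k$ distinct positions, all costs are zero, so assume that there are more. Among all partitions of the agents into at most $k$ groups, choose one that minimizes the largest diameter $D$. Then $D>0$. Let $s$ be the scale with $D<s\le2D$. For any agent $i$, take $g\in G_s$ with $d(x_i,g)\le\kappa s$. Since $\kappa s+D\le Cs$, the ball $B(g,Cs)$ contains the whole group of $i$, and thus $(g,s)$ is eligible. Hence, $d(x_i,E(\bx))\le2\kappa D$.

If $2Cs$ is smaller than every distance between distinct positions, then no pair of scale $s$ is eligible, because the ball and each of the $k-1$ groups could contain only one position. So there is a smallest scale $s_0$. As $E(\bx)\subseteq G_{s_0}$, nearest points of $E(\bx)$ exist.

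Finally, let $Z$ have at most $k$ points, and group the agents by their nearest point of $Z$. Some group contains two agents at distance at least $D$, and their costs under $Z$ sum to at least $D$. Thus $D\le\SC(Z)$ and $D\le2\,\MC(Z)$, which gives both ratios.
\end{proof}

The next lemma says that an agent who can influence the eligibility of a point has no use for that point.

\begin{lemma}
\label{lem:nets-key}
Let $(g,s)$ be eligible for $\bx_{-i}$. If $d(x_i,g)\le Cs$, then $(g,s)$ is eligible for $\bx$. Otherwise, some pair $(h,s')$ with $d(x_i,h)<d(x_i,g)$ is eligible for $\bx$.
\end{lemma}

\begin{proof}
The first claim follows from the definition. For the second, let $t=d(x_i,g)>Cs$, and let $s'$ be the scale with $3t\le Cs'<6t$. Take $h\in G_{s'}$ with $d(x_i,h)\le\kappa s'=Cs'/6<t$. Since $d(h,g)+Cs<3t$, the ball $B(h,Cs')$ contains $B(g,Cs)$ as well as $x_i$. The agents outside it are thus among the agents of $\bx_{-i}$ outside $B(g,Cs)$. As $s'>s$, the pair $(h,s')$ is eligible for $\bx$.
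\end{proof}

\begin{lemma}
\label{lem:nets-sp}
The \LN{} mechanism is strategyproof.
\end{lemma}

\begin{proof}
Let $\bx$ be the true profile, and suppose that agent $i$ changes it to $\bx'$. We may assume that $\bx$ has more than $k$ distinct positions, since otherwise her cost is zero. Her truthful cost is then $d(x_i,E(\bx))$. Let $g$ be any facility opened for $\bx'$; we show that $d(x_i,E(\bx))\le d(x_i,g)$.

If $\bx'$ has more than $k$ distinct positions, then some pair $(g,s)$ is eligible for $\bx'$, and hence for $\bx_{-i}$. The inequality follows from Lemma~\ref{lem:nets-key}.

Otherwise, $\bx_{-i}$ has exactly $k$ distinct positions, and $g$ is one of them. For any scale $s$, take $g_s\in G_s$ within distance $\kappa s$ of $g$. At most $k-1$ positions of $\bx_{-i}$ lie outside $B(g_s,Cs)$, so $(g_s,s)$ is eligible for $\bx_{-i}$. By Lemma~\ref{lem:nets-key}, $d(x_i,E(\bx))\le d(x_i,g)+\kappa s$. It remains to let $s$ tend to zero.
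\end{proof}

\subsection{The Number of Facilities}

\begin{lemma}
\label{lem:nets-count}
The \LN{} mechanism opens at most $2k+11$ facilities on the line, and at most $\lambda^6k$ facilities in a space with doubling constant $\lambda$.
\end{lemma}

\begin{proof}
Assume that there are more than $k$ distinct positions, and let $(g_0,s_0)$ be an eligible pair of smallest scale. All facilities belong to $G_{s_0}$. Since $g_0\in E(\bx)$, the agents in $B(g_0,Cs_0)$ receive facilities in $B(g_0,2Cs_0)$. The remaining agents form at most $k-1$ groups of diameter less than $s_0$.

\medskip\noindent
{\bf The line.}
Here $C=3$, and $B(g_0,6s_0)$ contains $13$ points of $G_{s_0}$. Suppose that members of one group receive three facilities $g<g'<g''$. Then one member is at or to the left of $(g+g')/2$, and another is at or to the right of $(g'+g'')/2$. Their distance is at least $(g''-g)/2\ge s_0$, which is impossible. So there are at most $13+2(k-1)=2k+11$ facilities.

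\medskip\noindent
{\bf Doubling spaces.}
Here $C=12$. For any $s$, a ball of radius $24s$ can be covered by $\lambda^6$ balls of radius $3s/8$, and thus contains at most $\lambda^6$ points of $G_s$. This bounds the number of facilities in $B(g_0,2Cs_0)$.

Now fix one of the groups, and let $t$ be the largest cost of its members. For each member $i$, choose a scale $s_i$ such that $(z_i,s_i)$ is eligible. Since $z_i$ is a point of $E(\bx)$ nearest to $x_i$, Lemma~\ref{lem:nets-key} gives $Cs_i\ge d(x_i,z_i)$. Costs within the group differ by less than $s_0$, so $Cs_i\ge t-s_0$. Let $s$ be the smallest of the scales $s_i$. As $s\ge s_0$, we obtain
\[
t+s_0\le(C+2)s=14s.
\]
All facilities received by the group belong to $G_s$ and lie within distance $t+s_0$ of any one member. So there are at most $\lambda^6$ of them, and at most $\lambda^6k$ facilities overall.
\end{proof}

Theorem~\ref{thm:extra} follows from Lemmas~\ref{lem:nets-ratio}, \ref{lem:nets-sp} and~\ref{lem:nets-count}.

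\section{Heterogeneous Facilities}
\label{sec:hetero}
We now turn to public positions and private approvals. Both cost models admit constant ratios for two facilities, but we show that they behave very differently from three facilities on.

\subsection{Upper Bound for the Total Distance}
As in the work of \citet{KV26}, the space is a connected unweighted graph with its shortest-path distance, the agents occupy distinct nodes, and the facilities must be placed at distinct nodes. In particular, the graph has at least $k$ nodes.

\begin{theorem}
\label{thm:total}
For every $k$ and every connected graph, there is a deterministic strategyproof mechanism for the total-distance model with social cost at most $4\cdot\OPT+3k(k-1)^2$. For $n>k$, its ratio is at most $4+3k(k-1)^2/(n-k)$, which is at most $7$ when $n\ge k^3$.
\end{theorem}

\citeauthor{KV26} reserve a dominating set for each of two facilities and choose a median within it. A graph need not have $k$ disjoint dominating sets, so we use a greedy packing of balls instead, as is common in approximation algorithms for facility location. For a node $v$, let $K(v)$ be a fixed set of $k$ nodes closest to $v$, and let $r(v)$ be the largest distance between $v$ and a node of $K(v)$. By connectivity, $r(v)\le k-1$. See Algorithm~\ref{alg:packing}.

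\begin{algorithm}[H]
\caption{\PM{}}
\label{alg:packing}
\begin{algorithmic}[1]
\Require Reported approvals $A_1,\ldots,A_n$
\Ensure Distinct nodes $z_1,\ldots,z_k$
\State $D_1,\ldots,D_k\gets\varnothing$
\For{each node $v$, in a fixed order of non-decreasing $r(v)$}
    \If{$K(v)$ is disjoint from $D_1\cup\cdots\cup D_k$}
        \State Select $v$, and distribute the nodes of $K(v)$ so that each $D_j$ receives one
    \EndIf
\EndFor
\For{$j\in\{1,\ldots,k\}$}
    \State $N_j\gets\{i:j\in A_i\}$
    \State $z_j\gets\arg\min_{z\in D_j}\sum_{i\in N_j}d(x_i,z)$, with fixed tie-breaking
\EndFor
\State \Return $(z_1,\ldots,z_k)$
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:total}]
The sets $D_j$ are non-empty, disjoint and independent of the reports, so the outcome is feasible. Strategyproofness follows from the restricted-median argument of \citet{KV26}. Let $z$ and $z'$ be the locations of $F_j$ when agent $i$ does and does not report approving it. Adding the two optimality inequalities gives $d(x_i,z)\le d(x_i,z')$. Her reports about other facilities do not affect $F_j$, so the truthful report minimizes every term of her cost.

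Fix $j$, let $v$ minimize the total distance from the agents of $N_j$ over all nodes, and let $f_j$ be this minimum. By construction, $K(v)$ intersects $K(u)$ for some selected node $u$ with $r(u)\le r(v)$, possibly $u=v$. So $D_j$ has a node within distance $r(v)+2r(u)\le3r(v)$ of $v$. At most $k-1$ nodes, and hence at most $k-1$ agents, are at distance less than $r(v)$ from $v$. Therefore, $|N_j|\,r(v)\le f_j+(k-1)r(v)$, and
\[
\sum_{i\in N_j}d(x_i,z_j)\le f_j+3|N_j|\,r(v)\le4f_j+3(k-1)^2.
\]
Summing over $j$ and using $\sum_jf_j\le\OPT$ proves the first bound. In any outcome, at least $n-k$ agents have no facility at their node, so $\OPT\ge n-k$. This gives the bound on the ratio.
\end{proof}

\subsection{Lower Bound for the Nearest Facility}
As in the work of \citet{LLYZ20}, the space is now the real line, and both agents and facilities may share locations.

\begin{theorem}
\label{thm:nearest}
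For $k\ge3$ and $n\ge32$, every strategyproof mechanism for the nearest-facility model on the line, deterministic or randomized, has social cost ratio at least $\frac1{14}\lfloor(n/4)^{1/3}\rfloor$.
\end{theorem}

The idea is to use three large groups of agents to leave only two reasonable outcomes. A smaller group has a slight preference between the two, and can exaggerate it by withholding an approval.

\begin{proof}
Let $m=\lfloor(n/4)^{1/3}\rfloor\ge2$ and $L=m^2$. Consider the following two profiles, $P$ and $P'$.
\begin{center}
\begin{tabular}{cccc}
\toprule
Number of agents & Position & Approval in $P$ & Approval in $P'$ \\
\midrule
$m^3$ & $0$ & $\{1,2\}$ & $\{1,2\}$ \\
$m^3$ & $1$ & $\{2,3\}$ & $\{2,3\}$ \\
$m^3$ & $L$ & $\{1,3\}$ & $\{1,3\}$ \\
$1$ & $0$ & $\{1\}$ & $\{1\}$ \\
$m$ & $0$ & $\{2,3\}$ & $\{3\}$ \\
\bottomrule
\end{tabular}
\end{center}
The table lists at most $4m^3\le n$ agents, and any remaining agents join the first row. Only $F_1,F_2,F_3$ matter. The outcome $(0,1,L)$ shows that $\OPT(P)\le m$, and the outcome $(L,0,1)$ shows that $\OPT(P')\le L+m\le2m^2$.

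For an outcome $\bz$, let $c(\bz)=\min\{|z_2|,|z_3|\}$ be the cost in $P$ of an agent in the last row. Let $h(\bz)$ be the total cost of three agents, one from each of the first three rows. Then $\SC(\bz)\ge m^3h(\bz)$ in both profiles. Comparing with the second row, we also have $c(\bz)\le1+h(\bz)$.

If $h(\bz)<1/2$, then the first three rows use three different facilities, and their approvals allow only two ways of doing so. Hence, $(z_1,z_2,z_3)$ is within $h(\bz)$, in every coordinate, either of $(0,1,L)$ (\emph{type I}) or of $(L,0,1)$ (\emph{type II}). Let $\rho$ be the ratio of the mechanism.

\medskip\noindent
{\bf Profile $P$.}
An outcome of type I has $c(\bz)\ge1/2$. Every other outcome has social cost at least $m^2/2$, either because $h(\bz)\ge1/2$ or, for type II, because of the agent in the fourth row. So $c(\bz)\ge1/2-\SC(\bz)/m^2$ for all $\bz$, and the expected value of $c$ is at least $1/2-\rho/m$.

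\medskip\noindent
{\bf Profile $P'$.}
An outcome of type I has $c(\bz)\le3/2$, and the last row contributes at least $m^3/2$ to its social cost. Every other outcome satisfies $c(\bz)\le3h(\bz)$, either because $h(\bz)\ge1/2$ or, for type II, because $|z_2|\le h(\bz)$. So $c(\bz)\le3\,\SC(\bz)/m^3$ for all $\bz$, and the expected value of $c$ is at most $6\rho/m$.

\medskip
By Lemma~\ref{lem:group}, the agents in the last row cannot gain by changing $P$ to $P'$. Therefore, $1/2-\rho/m\le6\rho/m$, that is, $\rho\ge m/14$.
\end{proof}

\section{Conclusion}
We showed that a deterministic strategyproof mechanism for $k$ facilities on the line can have a bounded approximation ratio only if $k\le2$ or $n\le k$, whether or not it treats the agents symmetrically. With roughly twice as many facilities, the \LN{} mechanism recovers guarantees like those of the two-facility case, and it extends to doubling metrics. For heterogeneous facilities, the total-distance model admits a ratio independent of $k$ once there are enough agents, whereas the nearest-facility model admits no constant ratio already for three facilities.

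The most natural open problem is to find the least number of facilities that allows a bounded ratio on the line for every $n$. For $k\ge3$, our results place it between $k+1$ and $2k+11$. It would also be interesting to know whether a deterministic mechanism with $O(k)$ facilities can achieve a constant ratio for the social cost. In the total-distance model, we do not know whether the condition $n\ge k^3$ can be removed, and our results do not determine the optimal constant for any $k\ge2$.

\end{document}
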